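\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\bP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\bE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\F}{\mathcal{F}}
\newcommand{\myproof}{\par\noindent\textbf{Proof. }}
\newcommand{\myendpf}{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Connectivity of the Eschenauer-Gligor scheme under an ON/OFF channel: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ya\u{g}an's zero-one law for
the connectivity of a sensor network that uses the Eschenauer-Gligor
key distribution scheme over independent on/off channels. The original
proof of the one-law sums over all sets of nodes that could form a
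component. Here the nodes are added one at a time, and the number of
components is telescoped. Together with one inequality for a single
key ring, this yields a connected set of nodes that lies within two
hops of every node. The same argument covers all parameter regimes. It
also shows that the key pool need not grow linearly with the network,
as the original theorem requires.
\end{abstract}

\section{Introduction}

\subsection{Key predistribution over unreliable links}

In the scheme of Eschenauer and Gligor \cite{EG}, each of $n$ sensors
receives a random ring of $K$ keys out of a pool of $P$ keys. Two
sensors can talk securely when they hold a common key and the wireless
channel between them works. In the on/off model, the channels work
independently with probability $\alpha$. The basic design question is
which values of $K$, $P$ and $\alpha$ make the graph of secure links
connected. The difficulty is that shared keys make the links
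dependent.

\subsection{Relevant work}

The case $\alpha=1$ was studied by Blackburn and Gerke \cite{BG},
Ya\u{g}an and Makowski \cite{YM}, and Rybarczyk \cite{R}. The last of
these covers every $K\geq 2$ with no restriction on the pool.

For on/off channels, Ya\u{g}an \cite{Y} considered link probabilities
asymptotic to $c\log n/n$, with $K_n\geq2$. He proved that with high
probability the graph is disconnected if $c<1$ and $\alpha_n\log n$
has a limit, and connected if $c>1$ and $P_n\geq\sigma n$ for some
$\sigma>0$. His one-law rests on a union bound over all candidate
components. It uses estimates from his thesis on the number of keys
held by every set of nodes, a count of spanning trees, and separate
calculations for four ranges of the component size.

Later work refined the conclusion. Zhao, Ya\u{g}an and Gligor
\cite{ZYG} treated $k$-connectivity under a finer scaling; their
one-law assumes $P_n=\Omega(n)$ and $K_n/P_n\to0$. Zhao \cite{Z} used
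a coupling with an Erd\H{o}s-R\'enyi graph, under conditions that
include polynomial growth of $K_n$. Neither result covers the whole
range of the theorem in \cite{Y}. Makowski and Ya\u{g}an \cite{MY}
removed the condition on $\alpha_n\log n$ from the zero-law by passing
to subsequences.

\subsection{Contributions}

We prove the zero-one law of \cite{Y} with neither of its two side
conditions. The one-law comes from three observations.
\begin{enumerate}
\item A new node that touches $N$ components changes their number by
$1-N$. This number stays positive and $N=0$ is rare, so most new nodes
touch exactly one component.
\item A node that uses one key to reach a set of nodes still has
another key with which to reach a second set. Hence the first
observation can hold only if most new nodes touch the \emph{same}
component.
\item For the same reason, a new neighbor of any given node is likely
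to touch that component. Every node is then within two hops of it.
\end{enumerate}
The only union bound is over the $n$ nodes. We need no estimate on the
number of keys held by a set of nodes, no tree counting, and no
division into ranges. The removal of the condition $P_n\geq\sigma n$
for general $\alpha_n$ appears to be new.

Several ingredients have precedents. Exposing a random graph in two
rounds is classical; for instance, Hu \cite{H} merges the components
of a geometric graph by adding reserved points one by one. The first
two observations are in the spirit of uniqueness proofs in percolation
\cite{AKN,ABS}, which show that an edge seldom joins two large
clusters. Describing adjacency to a set through the keys available on
working channels is taken from \cite{Y}. So is the second moment
approach to the zero-law, which we shorten by a convexity bound.

\subsection{Notation and convention}

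Limits are taken as $n\to\infty$, and logarithms are natural. We write
$\ind{E}$ for the indicator of an event $E$, and we identify a
component of a graph with its set of nodes.

\subsection{Structure of the paper}

Section \ref{sec:model} defines the model and Section \ref{sec:main}
states the results. Section \ref{sec:prelim} contains the inequality
for key rings. Isolated nodes are handled in Section \ref{sec:iso},
and connectivity in Sections \ref{sec:conn} to \ref{sec:attach}.

\section{The model}
\label{sec:model}

Fix positive integers $K\leq P$ and $\alpha\in(0,1]$. The key rings
$R_1,R_2,\ldots$ are uniform $K$-element subsets of $\{1,\ldots,P\}$.
For each unordered pair of nodes, the channel between them is on with
probability $\alpha$. All rings and channels are mutually independent.
Distinct nodes $i$ and $j$ are adjacent, written $i\sim j$, when
$R_i\cap R_j\neq\emptyset$ and their channel is on. The link
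probability is
\[
p=\alpha(1-q)>0,\qquad q=\binom{P-K}{K}\Big/\binom{P}{K},
\]
with $q=0$ if $P<2K$. By symmetry among the keys, every node $i$ has
the following property:
\begin{equation}
\begin{array}{c}
\text{given $R_i$, the events $[i\sim j]$, $j\neq i$, are}\\
\text{independent and each has probability $p$.}
\end{array}
\label{eq:star}
\end{equation}

Let $G_n$ be the resulting graph on $\{1,\ldots,n\}$. This is the
graph $\mathbb{K\cap G}(n;K,P,\alpha)$ of \cite{Y}. Let $\F_t$ be the
$\sigma$-field generated by $R_1,\ldots,R_t$ and the channels among
the first $t$ nodes.

For a finite set $S$ of nodes and $j\notin S$, we write $j\sim S$ if
$j$ has a neighbor in $S$. We measure $S$ by its chance of being
touched by a new node,
\[
h(S):=\bP{j\sim S \mid R_i,\ i\in S}.
\]
This is a function of the rings in $S$ and does not depend on $j$. It
is nondecreasing in $S$, with $h(\emptyset)=0$ and $h(\{i\})=p$.

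\section{Main results}
\label{sec:main}

A \emph{scaling} assigns parameters $K_n\leq P_n$ and
$\alpha_n\in(0,1]$ to each $n$. In limiting statements, $G_n$ is built
with these parameters and $p_n$ is its link probability. As in
\cite{Y}, we assume that
\begin{equation}
\lim_{n\to\infty}\frac{np_n}{\log n}=c
\quad\text{for some } c>0.
\label{eq:scaling}
\end{equation}

\subsection{Absence of isolated nodes}

The first result is due to Ya\u{g}an \cite{Y} and, in this form, to
Makowski and Ya\u{g}an \cite{MY}.

\begin{theorem}
\label{thm:iso}
{\sl For any scaling that satisfies (\ref{eq:scaling}),
\[
\lim_{n\to\infty}\bP{G_n\text{ has no isolated node}}=
\begin{cases}0&\text{if }c<1,\\ 1&\text{if }c>1.\end{cases}
\]}
\end{theorem}

\subsection{Connectivity}

\begin{theorem}
\label{thm:conn}
{\sl For any scaling that satisfies (\ref{eq:scaling}) and has
$K_n\geq2$ for all large $n$,
\[
\lim_{n\to\infty}\bP{G_n\text{ is connected}}=
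\begin{cases}0&\text{if }c<1,\\ 1&\text{if }c>1.\end{cases}
\]}
\end{theorem}

This contains the main theorem of \cite{Y}, which assumes in addition
that $\lim\alpha_n\log n$ exists for the zero-law, and that
$P_n\geq\sigma n$ for the one-law. As noted there, the hypothesis
$K_n\geq2$ is needed: when $K=1$, no path joins two nodes with
different keys.

\section{Preliminaries}
\label{sec:prelim}

For a set $V$ of keys, put $f(V):=\bP{R_1\cap V=\emptyset}$. The
hypothesis $K\geq2$ enters the proof only through the next lemma.

\begin{lemma}
\label{lem:keys}
{\sl If $K\geq2$, then for any sets of keys $U$ and $V$,
\[
\bP{R_1\cap U\neq\emptyset,\ R_1\cap V=\emptyset}
\leq(1-f(U))\sqrt{f(V)}.
\]}
\end{lemma}

\myproof Replacing $U$ by $U\setminus V$ preserves the left side and
cannot increase the right side, so we take $U$ and $V$ disjoint. We
may also assume that $v:=|V|\leq P-K$, since otherwise the left side
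vanishes. Then
\[
f(V)=\Big(1-\frac vP\Big)y,\qquad
y:=\prod_{\ell=1}^{K-1}\Big(1-\frac{v}{P-\ell}\Big).
\]
The product has at least one factor, and its factors lie in
$[0,1-v/P]$. Hence $y^2\leq f(V)$.

Now condition on a given key $u$ being the smallest element of
$R_1\cap U$. The other $K-1$ keys of $R_1$ form a uniform subset of
the pool that remains after deleting $u$ and the smaller keys of $U$.
This pool contains $V$ and has at most $P-1$ keys. The chance of
avoiding $V$ equals $y$ for a pool of $P-1$ keys, and is no greater
for a smaller pool. It is therefore at most $\sqrt{f(V)}$. The
conditioning events partition $[R_1\cap U\neq\emptyset]$, and the
lemma follows. \myendpf

The inequality carries over from keys to nodes.

\begin{lemma}
\label{lem:nodes}
{\sl Let $K\geq2$, let $S$ and $T$ be disjoint finite sets of nodes,
and let $j\notin S\cup T$. Then
\[
\bP{j\sim S,\ j\not\sim T\mid R_i,\ i\in S\cup T}
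\leq h(S)\sqrt{1-h(T)}.
\]}
\end{lemma}

\myproof Fix the rings in $S\cup T$. Let $U$ be the union of the rings
of those nodes of $S$ whose channel to $j$ is on, and define $V$
likewise from $T$. Then $j\sim S$ means that $R_j$ meets $U$, and
$j\sim T$ means that $R_j$ meets $V$. As $S$ and $T$ are disjoint,
$U$, $V$ and $R_j$ are independent. By Lemma \ref{lem:keys} and
Jensen's inequality, the probability in question is at most
\[
\bE{1-f(U)}\,\bE{\sqrt{f(V)}}\leq h(S)\sqrt{\bE{f(V)}}.
\]
Finally, $\bE{f(V)}=1-h(T)$. \myendpf

By independence, the lemma remains valid if we also condition on any
other rings and channels, apart from $R_j$ and the channels at $j$.

\section{A proof of Theorem \ref{thm:iso}}
\label{sec:iso}

Write $p=p_n$, and let $I$ count the isolated nodes of $G_n$. By
(\ref{eq:star}) and (\ref{eq:scaling}),
\[
\mu:=\bE{I}=n(1-p)^{n-1}=n^{1-c+o(1)}.
\]
For $c>1$ this gives $\bP{I>0}\leq\mu\to0$.

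Let $c<1$, and take $n\geq3$ large enough that $p\leq1/2$. Put
\[
Z:=\bP{3\sim1,\ 3\sim2\mid R_1,R_2}.
\]
Property (\ref{eq:star}) gives $0\leq Z\leq p$ when applied at node
$1$, and $\bE{Z}=p^2$ when applied at node $3$. Given $R_1$ and $R_2$,
each of the nodes $3,\ldots,n$ is adjacent to neither $1$ nor $2$ with
probability $1-2p+Z$, independently of the others. The convex function
$z\mapsto(1-2p+z)^{n-2}$ lies below its chord on $[0,p]$, and
$\bE{Z/p}=p$. Therefore
\begin{align*}
&\bP{\text{$1$ and $2$ are isolated}}
\leq\bE{(1-2p+Z)^{n-2}}\\
&\qquad\leq(1-p)(1-2p)^{n-2}+p(1-p)^{n-2}\\
&\qquad\leq(1-p)^{2n-3}+p(1-p)^{n-2}.
\end{align*}
Summing over ordered pairs of nodes, we get
\[
\bE{I^2}\leq\mu+\frac{\mu^2+np\mu}{1-p}.
\]
Chebyshev's inequality now yields
\[
\bP{I=0}\leq\frac{\bE{I^2}}{\mu^2}-1
\leq\frac1\mu+\frac{p+np/\mu}{1-p}.
\]
This tends to zero because $np=O(\log n)$ and $\mu=n^{1-c+o(1)}$.
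\myendpf

\section{A proof of Theorem \ref{thm:conn}}
\label{sec:conn}

The zero-law follows from Theorem \ref{thm:iso}, since a connected
graph on two or more nodes has no isolated node.

For the one-law, define
\[
H_m:=\max\{h(C): C\text{ is a component of }G_m\}.
\]
We use two bounds, each valid for any fixed parameters with $K\geq2$.
The first says that once $mp$ is large, some component is touched by
nearly every new node.

\begin{proposition}
\label{prop:core}
{\sl For every $m\geq1$,
\[
\bE{1-H_m}\leq\frac{10}{mp}.
\]}
\end{proposition}

The second says that such a component absorbs all the nodes.

\begin{proposition}
\label{prop:attach}
{\sl For $1\leq m<n$ and $0<\varepsilon<1$,
\begin{multline*}
\bP{G_n\text{ is disconnected},\ 1-H_m\leq\varepsilon^2}\\
\leq n\,e^{-(1-\varepsilon)p(n-m-1)}.
\end{multline*}}
\end{proposition}

They are proved in Sections \ref{sec:core} and \ref{sec:attach}.
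Combining them by Markov's inequality gives
\begin{multline}
\bP{G_n\text{ is disconnected}}\\
\leq\frac{10}{\varepsilon^2mp}+n\,e^{-(1-\varepsilon)p(n-m-1)}.
\label{eq:final}
\end{multline}
Given $c>1$, fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)^2c>1$.
For large $n$, apply (\ref{eq:final}) with parameters
$K_n,P_n,\alpha_n$ and $m=\lceil\varepsilon n\rceil$. By
(\ref{eq:scaling}), the first term is $O(1/\log n)$ and the second is
$n^{1-(1-\varepsilon)^2c+o(1)}$. Both tend to zero. \myendpf

\section{A proof of Proposition \ref{prop:core}}
\label{sec:core}

Let $N_t$ be the number of components of $G_t$ that contain a neighbor
of node $t+1$. Adding this node changes the number of components by
$1-N_t$. Since $G_1$ has one component and $G_{m+1}$ has at least one,
\[
\sum_{t=1}^m(N_t-1)\leq0.
\]
We have $|N_t-1|=N_t-1+2\cdot\ind{N_t=0}$, and $\bP{N_t=0}=(1-p)^t$ by
(\ref{eq:star}). Consequently,
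\begin{equation}
\sum_{t=1}^m\bE{|N_t-1|}\leq2\sum_{t=1}^m(1-p)^t\leq\frac2p.
\label{eq:telescope}
\end{equation}

Next, fix $t$ and put $D_t:=\bE{|N_t-1|\mid\F_t}$. Then
\begin{gather*}
\bP{N_t\neq1\mid\F_t}\leq D_t,\\
\sum_C h(C)=\bE{N_t\mid\F_t}\leq1+D_t,
\end{gather*}
where $C$ runs over the components of $G_t$. Write
$C^c=\{1,\ldots,t\}\setminus C$. If node $t+1$ has no neighbor in
$C^c$, then either it has one in $C$ or $N_t=0$. Hence
\[
1-h(C^c)\leq H_t+D_t.
\]
These three bounds and Lemma \ref{lem:nodes} give
\begin{align*}
1-D_t&\leq\bP{N_t=1\mid\F_t}\\
&=\sum_C\bP{t+1\sim C,\ t+1\not\sim C^c\mid\F_t}\\
&\leq\sum_C h(C)\sqrt{1-h(C^c)}\\
&\leq(1+D_t)\sqrt{H_t+D_t}.
\end{align*}
If $D_t\leq1$, squaring shows that
\[
H_t+D_t\geq\frac{(1-D_t)^2}{(1+D_t)^2}
=1-\frac{4D_t}{(1+D_t)^2}\geq1-4D_t.
\]
Thus $1-H_t\leq5D_t$, and this holds trivially if $D_t>1$.

For $t\leq m$, each component of $G_t$ lies inside a component of
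$G_m$, so $H_t\leq H_m$. Summing over $t$ and using
(\ref{eq:telescope}), we conclude that
\[
m\,\bE{1-H_m}\leq5\sum_{t=1}^m\bE{D_t}\leq\frac{10}{p}.
\]
\myendpf

\section{A proof of Proposition \ref{prop:attach}}
\label{sec:attach}

Let $C$ be a component of $G_m$ with $h(C)=H_m$, ties being broken by
the smallest node label. Then $C$ and $H_m$ are determined by $\F_m$.

Fix a node $i\leq n$ and condition on $\F_m$ and $R_i$. Suppose that
$1-H_m\leq\varepsilon^2$ and $i\notin C$. Call a node
$j\in\{m+1,\ldots,n\}\setminus\{i\}$ a \emph{relay} for $i$ if
$j\sim i$ and $j\sim C$. By Lemma \ref{lem:nodes} with $S=\{i\}$ and
$T=C$, each such $j$ is a relay with conditional probability at least
\[
p-p\sqrt{1-H_m}\geq(1-\varepsilon)p.
\]
Under the conditioning, whether $j$ is a relay depends only on $R_j$
and the channels from $j$ to $C\cup\{i\}$. None of these variables has
been exposed, and different nodes $j$ use disjoint sets of them. The
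events are therefore conditionally independent. There are at least
$n-m-1$ candidates, so $i$ has no relay with conditional probability
at most $e^{-(1-\varepsilon)p(n-m-1)}$.

If every node outside $C$ has a relay, then $G_n$ is connected. A
union bound over $i=1,\ldots,n$ completes the proof. \myendpf

\end{document}
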